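\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A short proof of boundary rigidity]{A short proof of the boundary
rigidity theorem for Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boundary rigidity, Gromov hyperbolic spaces, uniform perfectness,
quasi-isometries.}

\begin{abstract}
Liang and Zhou proved that, for proper geodesic Gromov hyperbolic spaces with a
pole, boundary rigidity is equivalent to uniform perfectness of the boundary.
We give a short proof. It rests on one explicit map, which pushes every point
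away from the pole by half of its distance to the set where geodesic rays
branch. This map is always a quasi-isometry fixing the boundary, and its
displacement is finite exactly when the boundary is uniformly perfect.
\end{abstract}

\maketitle

\section{Introduction and main results}

A quasi-isometry $f$ of a geodesic Gromov hyperbolic space $X$ induces a
homeomorphism $\partial f$ of the Gromov boundary $\partial X$. For the
hyperbolic plane, $\partial f$ remembers $f$ up to a bounded error. For the real
line it does not, as the map $t\mapsto 2t$ shows. Liang and Zhou \cite{LZ} gave
a name to the first kind of behavior.

\begin{defn}[Boundary rigid]
The {\em displacement} of a map $f:X\to X$ is $\sup_{x\in X}d(x,f(x))$. We call
$X$ {\em boundary rigid} if every quasi-isometry $f:X\to X$ with
$\partial f=\id$ has finite displacement.
\end{defn}

The purpose of this paper is to give a simpler proof of their main theorem.
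Poles and visual metrics are recalled in Section \ref{sec-2}.

\begin{thm}[Liang--Zhou \cite{LZ}]\label{thm-1}
For a proper geodesic Gromov hyperbolic space $X$ with a pole, the following are
equivalent:
\begin{enumerate}
\item $X$ is boundary rigid.
\item $\partial X$, with a visual metric, is uniformly perfect.
\end{enumerate}
\end{thm}

As in \cite{LZ}, uniform perfectness is meant in the sense of \cite{MR}.

\begin{defn}\label{def-up}
A metric space $(Z,\varrho)$ is {\em uniformly perfect} if there are $S\geq1$
and $r_0>0$ with the following property: whenever $\xi\in Z$ and $0<r\leq r_0$,
some $\zeta\in Z$ satisfies $r/S<\varrho(\xi,\zeta)\leq r$.
\end{defn}

The implication $(2)\Rightarrow(1)$ predates \cite{LZ}, where it is traced to
Bourdon and Pajot. For quantitative versions and related results see
\cite{Sh,ZPR,ZR}, and for an extension to Morse boundaries see \cite{HL}. The
difficult implication is $(1)\Rightarrow(2)$, and the only earlier proof of it
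that we know is the one in \cite{LZ}. That proof selects a sequence of long,
well separated segments which avoid the centers of ideal triangles. It analyzes
the nearest point projection onto each segment, builds a quasi-isometry
supported near it, and composes these infinitely many maps.

We replace this construction by a formula. Let $o\in X$ be a pole, and let $B$
consist of $o$ and the points at which two geodesic rays from $o$ part. Along
every such ray $\alpha$ we move points by the rule
\begin{equation}\label{e-push}
\alpha(t)\longmapsto \alpha\big(t+\tfrac12\, d(\alpha(t),B)\big).
\end{equation}
No point is pushed past a place where its ray branches. Because of this, a
computation of a few lines (Lemma \ref{l-key}) shows that \eqref{e-push} defines
a quasi-isometry. It fixes $\partial X$, so in a boundary rigid space
$d(\cdot,B)$ is bounded, and this is a restatement of uniform perfectness.

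Both directions of the proof use only geodesic rays from $o$ and their Gromov
products. Ideal triangles, quasi-centroids and projections do not appear. Apart
from the basic properties of the boundary, the only result we quote is the Morse
lemma for segments.

\begin{rem}
Several ideas below come from earlier work. The plan of stretching the parts of
$X$ without branching, and of passing through the coarse density of a set of
centers, is that of \cite{LZ}. Our set $B$ plays the role of those centers.
Proposition \ref{p-perfect} is a variant of the known description of uniform
perfectness by centers of ideal triangles; see \cite{HH}, which builds on work
of Meyer, as well as \cite{LZ,HL} and, for branching depths in trees, \cite{Ba}.
Reparametrizing rays between the heights at which they branch also occurs in the
extension theorem of Bonk and Schramm \cite[Section 7]{BS}. Our contribution is
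the use of the single Lipschitz function $d(\cdot,B)$ to reparametrize all rays
at once, together with the estimate in Lemma \ref{l-key}.
\end{rem}

Section \ref{sec-2} fixes notation and proves three standard lemmas about rays.
Section \ref{sec-3} contains the proof of Theorem \ref{thm-1}.

\section{Preliminaries and auxiliary results}\label{sec-2}

A map $f:X\to X$ is a {\em $(K,C)$-quasi-isometry} if
$$K^{-1}d(x,y)-C\leq d(f(x),f(y))\leq Kd(x,y)+C\qquad(x,y\in X)$$
and every point of $X$ is within $C$ of $f(X)$. Such a map has an {\em inverse}:
a quasi-isometry $g$ for which $g\circ f$ and $f\circ g$ have finite
displacement. A set $E\subset X$ is {\em roughly full} if $d(\cdot,E)$ is
bounded on $X$.

From now on $X$ is proper, geodesic and Gromov hyperbolic. Write
$(x|y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. We fix $\delta>0$ so large that
each side of a geodesic triangle lies within $\delta$ of the union of the other
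two, and
\begin{equation}\label{e-hyp}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta\qquad(x,y,z,w\in X);
\end{equation}
see \cite[III.H.1.22]{BH}.

The boundary $\partial X$ consists of the sequences $(x_n)$ with
$(x_m|x_n)_w\to\infty$, where $(x_n)$ and $(y_n)$ are identified if
$(x_n|y_n)_w\to\infty$. A quasi-isometry $f$ acts on it by
$\partial f[(x_n)]=[(f(x_n))]$. For $\xi,\zeta\in\partial X$, the product
$(\xi|\zeta)_w$ is the infimum of $\liminf_n(x_n|y_n)_w$ over representatives. A
metric $\varrho$ on $\partial X$ is {\em visual} if it is comparable, up to a
constant factor, to $e^{-\varepsilon(\xi|\zeta)_w}$ for some $w\in X$ and
$\varepsilon>0$. We fix an arbitrary visual metric $\varrho$. For this
background see \cite[III.H.3]{BH} or \cite[Chapter 2]{BuSc}.

\begin{defn}
A point of $X\cup\partial X$ is a {\em pole} if the union of the geodesics
joining it to points of $\partial X$ is roughly full.
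\end{defn}

It is known that a pole can be moved into the space. We include the argument.

\begin{lemma}\label{l-pole}
If $X$ has a pole, then there are $o\in X$ and $L\geq0$ such that every point of
$X$ is within $L$ of a geodesic ray starting at $o$.
\end{lemma}

\begin{proof}
Only a pole in $\partial X$ needs attention. In that case the union of all
geodesic lines is roughly full. Take any $o\in X$ and any line
$\ell:\mathbb R\to X$. For each $n$, one of the segments $[o,\ell(n)]$,
$[o,\ell(-n)]$ passes within $\delta$ of $\ell(0)$. By the Arzel\`a--Ascoli
theorem, a subsequence of these segments converges to a ray from $o$ passing
within $\delta$ of $\ell(0)$.
\end{proof}

For the rest of the paper $X$ has a pole, and $o$ and $L$ are as in Lemma
\ref{l-pole}. Put $|x|=d(o,x)$ and $(x|y)=(x|y)_o$. Let $\cR$ be the set of
geodesic rays $\alpha:[0,\infty)\to X$ with $\alpha(0)=o$. The sequence
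$(\alpha(n))$ represents a point $\alpha(\infty)\in\partial X$, and every
boundary point arises in this way \cite[III.H.3.1 and 3.13]{BH}. Thus a
quasi-isometry $f$ has $\partial f=\id$ if and only if
\begin{equation}\label{e-id}
\big(f(\alpha(n))\,\big|\,\alpha(n)\big)\to\infty
\qquad\text{for every }\alpha\in\cR .
\end{equation}

For $\alpha,\beta\in\cR$, the triangle inequality shows that
$(\alpha(s)|\beta(t))$ is nondecreasing in $s$ and in $t$. Set
$$(\alpha|\beta)=\sup_{s,t\geq0}\,(\alpha(s)|\beta(t))
=\lim_{n\to\infty}(\alpha(n)|\beta(n))\in[0,\infty].$$
Inequality \eqref{e-hyp} passes to the limit, so it holds for rays. Applied
twice, it also gives $(\xi|\zeta)_o\leq(\alpha|\beta)\leq(\xi|\zeta)_o+2\delta$
for $\xi=\alpha(\infty)$ and $\zeta=\beta(\infty)$. Changing the base point from
$w$ to $o$ changes Gromov products by at most $|w|$. Hence there is $A\geq1$
with
\begin{equation}\label{e-vis}
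A^{-1}e^{-\varepsilon(\alpha|\beta)}\leq\varrho(\alpha(\infty),\beta(\infty))
\leq Ae^{-\varepsilon(\alpha|\beta)}\qquad(\alpha,\beta\in\cR).
\end{equation}

Two rays in a tree which part at height $p\in[0,\infty]$ have distance function
$$\tau_p(s,t)=s+t-2\min\{s,t,p\}=
\begin{cases}
|s-t|,&\text{if }\min\{s,t\}\leq p,\\
(s-p)+(t-p),&\text{if }\min\{s,t\}>p.
\end{cases}$$
The same is true in $X$ up to an additive error.

\begin{lemma}\label{l-tripod}
If $\alpha,\beta\in\cR$ and $p=(\alpha|\beta)$, then for all $s,t\geq0$,
$$\tau_p(s,t)\leq d(\alpha(s),\beta(t))\leq\tau_p(s,t)+4\delta.$$
\end{lemma}

\begin{proof}
We have $d(\alpha(s),\beta(t))=s+t-2(\alpha(s)|\beta(t))$ and
$(\alpha(s)|\beta(t))\leq\min\{s,t,p\}$. Apply \eqref{e-hyp} twice, along the
chain $\alpha(s),\alpha(n),\beta(n),\beta(t)$, and let $n\to\infty$. This gives
$(\alpha(s)|\beta(t))\geq\min\{s,p,t\}-2\delta$.
\end{proof}

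The Morse lemma \cite[III.H.1.7]{BH} states that the image of a
$(K,C)$-quasi-isometric embedding of a compact interval in $X$ is within
Hausdorff distance $M_0=M_0(\delta,K,C)$ of any geodesic joining its endpoints.
We need its usual consequence for rays.

\begin{lemma}\label{l-morse}
Let $f:X\to X$ be a quasi-isometry with $\partial f=\id$. There is $M$ such that
$d(y,\alpha(|y|))\leq M$ whenever $\alpha\in\cR$ and $y=f(\alpha(t))$ for some
$t\geq 0$.
\end{lemma}

\begin{proof}
Put $y_n=f(\alpha(n))$. For $n\geq t$, the point $y$ is within $M_0$ of
$[f(o),y_n]$, so $(y|y_n)\geq|y|-|f(o)|-M_0$. Apply \eqref{e-hyp} twice, along
the chain $y,y_n,\alpha(n),\alpha(|y|)$, with $n$ large. By \eqref{e-id} we get
$(y|\alpha(|y|))\geq|y|-|f(o)|-M_0-2\delta$. So $M=2(|f(o)|+M_0+2\delta)$ works.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

\begin{defn}
The {\em branch set} of $X$ is
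$$B=\{o\}\cup\{\alpha(p)\mid \alpha,\beta\in\cR,\ p=(\alpha|\beta)<\infty\}.$$
\end{defn}

We show in three propositions that each condition of Theorem \ref{thm-1} is
equivalent to the rough fullness of $B$.

\begin{proposition}\label{p-rigid}
If $B$ is roughly full, then $X$ is boundary rigid.
\end{proposition}

\begin{proof}
Let $f$ be a $(K,C)$-quasi-isometry with $\partial f=\id$, and take $M$ from
Lemma \ref{l-morse}. Consider a point $\alpha(p)\in B$, where
$p=(\alpha|\beta)<\infty$, and put $s=|f(\alpha(p))|$ and $t=|f(\beta(p))|$.
Since $d(\alpha(p),\beta(p))\leq4\delta$, Lemmas \ref{l-tripod} and
\ref{l-morse} give
$$s-p\leq\tau_p(s,t)\leq d(\alpha(s),\beta(t))\leq 2M+4K\delta+C.$$
Thus $|f(x)|-|x|$ is bounded above on $B$, and hence on $X$, because $B$ is
roughly full. The same holds for an inverse $g$ of $f$, since $\partial g=\id$.
Therefore
$$|x|-|f(x)|\leq d\big(x,g(f(x))\big)+|g(f(x))|-|f(x)|$$
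is bounded above too. So there is $c$ with $\big||f(x)|-|x|\big|\leq c$ on $X$.
By Lemma \ref{l-morse}, $d(x,f(x))\leq M+c$ for every point $x$ on a ray of
$\cR$. These points form a roughly full set, so $f$ has finite displacement.
\end{proof}

\begin{proposition}\label{p-perfect}
The set $B$ is roughly full if and only if $(\partial X,\varrho)$ is uniformly
perfect.
\end{proposition}

\begin{proof}
By \eqref{e-vis}, uniform perfectness is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] There is $H$ such that, for all $\alpha\in\cR$ and $t\geq0$, some
$\beta\in\cR$ satisfies $t\leq(\alpha|\beta)\leq t+H$.
\end{itemize}
Indeed, in Definition \ref{def-up} we may assume $r_0\leq1/A$, and then
$r=r_0e^{-\varepsilon t}$ gives $(*)$ with $H=\varepsilon^{-1}\log(AS/r_0)$.
Conversely, $(*)$ with $t=\varepsilon^{-1}\log(A/r)$ gives uniform perfectness
with $r_0=A$ and $S=2A^2e^{\varepsilon H}$.

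If $(*)$ holds, then $d(\alpha(t),B)\leq H$ for all $\alpha$ and $t$, so
$d(\cdot,B)\leq H+L$ on $X$.

Now suppose that $d(\cdot,B)<N$ on $X$. Given $\alpha$ and $t$, put
$s=t+N+\delta$ and choose $b\in B$ within $N$ of $\alpha(s)$. Then $b\neq o$, so
$b=\beta(p)$ with $p=(\beta|\gamma)$ for some $\beta,\gamma\in\cR$. We have
$$t+\delta\leq p\leq t+2N+\delta\quad\text{and}\quad
(\alpha|\beta)\geq(\alpha(s)|b)\geq s-N=t+\delta.$$
By \eqref{e-hyp} for rays, $(\alpha|\gamma)\geq t$ and
$\min\{(\alpha|\beta),(\alpha|\gamma)\}\leq p+\delta$. So one of $\beta,\gamma$
satisfies $(*)$ with $H=2N+2\delta$.
\end{proof}

\begin{proposition}\label{p-full}
If $X$ is boundary rigid, then $B$ is roughly full.
\end{proposition}

Let $u=\frac12d(\cdot,B)$. We use only that $u$ is nonnegative,
$\frac12$-Lipschitz and zero on $B$ in the following lemma, which is the main
step.

\begin{lemma}\label{l-key}
Let $x=\alpha(s)$ and $y=\beta(t)$, where $\alpha,\beta\in\cR$. Put $s'=s+u(x)$
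and $t'=t+u(y)$. Then
$$\big|d(\alpha(s'),\beta(t'))-d(x,y)\big|\leq\tfrac12d(x,y)+4\delta.$$
\end{lemma}

\begin{proof}
Let $p=(\alpha|\beta)$. By Lemma \ref{l-tripod}, it is enough to show that
$$\Delta:=|\tau_p(s',t')-\tau_p(s,t)|\leq\tfrac12d(x,y).$$
If $p<\infty$, then $u$ vanishes at $\alpha(p)$ and at $\beta(p)$, so
\begin{equation}\label{e-u}
u(x)\leq\tfrac12|s-p|\quad\text{and}\quad u(y)\leq\tfrac12|t-p|.
\end{equation}
These inequalities are trivial if $p=\infty$.

Suppose first that $\min\{s,t\}\leq p$. Then $\min\{s',t'\}\leq p$ by
\eqref{e-u}, and so
$$\Delta=\big||s'-t'|-|s-t|\big|\leq|u(x)-u(y)|\leq\tfrac12d(x,y).$$
Otherwise $s'\geq s>p$ and $t'\geq t>p$. Then \eqref{e-u} and Lemma
\ref{l-tripod} give
\[
\Delta=u(x)+u(y)\leq\tfrac12\tau_p(s,t)\leq\tfrac12d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-full}]
For each $x\in X$ choose $\alpha_x\in\cR$ and a point $\bar x=\alpha_x(t_x)$
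with $d(x,\bar x)\leq L$. Define
$$F(x)=\alpha_x\big(t_x+u(\bar x)\big),$$
and put $C=3L+4\delta$. Lemma \ref{l-key}, applied to $\bar x$ and $\bar y$,
yields
$$\tfrac12d(x,y)-C\leq d(F(x),F(y))\leq\tfrac32d(x,y)+C\qquad(x,y\in X).$$

For $\alpha\in\cR$ let $\varphi_\alpha(t)=t+u(\alpha(t))$. Lemma \ref{l-key},
applied to $\bar x$ and $x=\alpha(t)$, yields
\begin{equation}\label{e-track}
d\big(F(\alpha(t)),\alpha(\varphi_\alpha(t))\big)\leq C\qquad(t\geq0).
\end{equation}
The function $\varphi_\alpha$ is continuous, $\varphi_\alpha(0)=0$ and
$\varphi_\alpha(t)\geq t$, so it maps $[0,\infty)$ onto itself. By
\eqref{e-track}, every point of $\alpha$ is within $C$ of $F(X)$. Hence $F$ is a
$(2,C+L)$-quasi-isometry. Also by \eqref{e-track},
$(F(\alpha(n))|\alpha(n))\geq n-C$, so $\partial F=\id$ by \eqref{e-id}.

Finally, $d(\bar x,B)=2d(\bar x,F(x))$ by the definition of $F$, and therefore
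$$d(x,B)\leq 2d(x,F(x))+3L\qquad(x\in X).$$
If $X$ is boundary rigid, the right side is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
By Propositions \ref{p-rigid} and \ref{p-full}, $X$ is boundary rigid if and
only if $B$ is roughly full. By Proposition \ref{p-perfect}, this happens if and
only if $\partial X$ is uniformly perfect.
\end{proof}

\begin{rem}
The construction works equally well with $u=\lambda d(\cdot,B)$ for any
$\lambda\in(0,\frac12]$. With the same choices of $\alpha_x$ and $t_x$, it gives
quasi-isometries $F_\lambda$ such that $\partial F_\lambda=\id$ and
$d(F_\lambda(x),F_\mu(x))=|\lambda-\mu|\,d(\bar x,B)$. So if $\partial X$ is not
uniformly perfect, there are uncountably many quasi-isometries fixing
$\partial X$, no two of which are at bounded distance from each other.
\end{rem}

\end{document}
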